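\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\renewcommand{\proofname}{\sc Proof}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\renewcommand{\thefootnote}{}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\QP}{QP}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\hw}{\hat w}
\newcommand{\hr}{\hat\rho}
\newcommand{\hT}{\hat T}
\begin{document}

\title{Lower bounds for quantum permanents of separable doubly stochastic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurvits conjectured that the quantum permanent of a separable doubly stochastic operator $\rho$ on $\mathbb{C}^n\otimes\mathbb{C}^n$ is at least $n!/n^n$. We prove that it is at least $n^{c}\exp(-n+c\tr\rho^2)$ for an absolute constant $c>0$. This improves the known bound $e^{-n}$ by a power of $n$, and it proves the conjecture whenever $\tr\rho^2$ exceeds a constant multiple of $\log n$.
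\end{abstract}

\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 15A15; Secondary 15A45, 05A20.}
\footnotetext{{\it Keywords and Phrases}: quantum permanents, van der Waerden inequality, stable polynomials, operator scaling.}

\section{Introduction}

The permanent of a doubly stochastic matrix of size $n$ is at least $n!/n^n$ by Egorychev \cite{Eg} and Falikman \cite{Fa}, and Gurvits \cite{G06} proved the same bound for mixed discriminants. Both are special values of the quantum permanent of \cite{G04}. An operator on $\mathbb{C}^n\otimes\mathbb{C}^n$ is called separable if it is a finite sum
\begin{equation}\label{sep}
\rho=\sum_i w_i\,a_ia_i^*\otimes b_ib_i^*\qquad(w_i\ge0,\ \|a_i\|=\|b_i\|=1),
\end{equation}
and doubly stochastic if moreover $\sum_iw_ia_ia_i^*=\sum_iw_ib_ib_i^*=I$. Its quantum permanent is
\[
\QP(\rho)=\sum_{|S|=n}\Big(\prod_{i\in S}w_i\Big)\,|\det(a_i)_{i\in S}|^2\,|\det(b_i)_{i\in S}|^2 .
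\]
Gurvits \cite[Conjecture 6.1]{G06} conjectured that $\QP(\rho)\ge n!/n^n\sim\sqrt{2\pi n}\,e^{-n}$ in the doubly stochastic case. The question is raised again in Gurvits--Leake \cite{GL}. As they point out, a bound slightly better than $e^{-n}$ follows from Anari--Oveis Gharan \cite{AO}. That method gives
\begin{equation}\label{bethe}
\QP(\rho)\ge\prod_i(1-w_i)^{1-w_i}\ge e^{-n}.
\end{equation}
See Schrijver \cite{Sch} and Gurvits \cite{G11} for the case of permanents, and Straszak--Vishnoi \cite{SV} for related bounds.

In this paper we obtain the following estimate.

\begin{thm}\label{intro}
There exist absolute constants $c,C>0$ such that every separable doubly stochastic operator $\rho$ on $\mathbb{C}^n\otimes\mathbb{C}^n$ $(n\ge2)$ satisfies
\[
\QP(\rho)\ge n^{c}\exp(-n+c\tr\rho^2).
\]
In particular $\QP(\rho)\ge n!/n^n$ if $\tr\rho^2\ge C\log n$, and hence if $\operatorname{rank}\rho\le n^2/(C\log n)$.
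\end{thm}

We always have $1\le\tr\rho^2\le n$. Both correction terms have the right order, as is seen from $\rho=I/n$ and from permutation matrices. The theorem does not settle the whole conjecture: the range $\tr\rho^2<C\log n$ remains open, and our exponent $c$ is far smaller than the conjectured $1/2$.

The product in \eqref{bethe} is at most $\exp(-n+\sum_iw_i^2)$, and $\sum_iw_i^2$ may be much smaller than $\tr\rho^2$ for every decomposition \eqref{sep}. For example, identify $\mathbb{C}^n$ with $S^{n-1}\mathbb{C}^2$, and let $\rho$ be $n/(2n-1)$ times the projection onto $S^{2n-2}\mathbb{C}^2$. Then $\tr\rho^2>n/2$. On the other hand the numbers $w_i/n$ are the weights of a positive quadrature formula of degree $2n-2$ on the two-sphere, so that $w_i/n\le n^{-2}$ and $\sum_iw_i^2\le1$.

The proof combines two arguments. We apply the method of \cite{AO} only to a part of $\rho$. What remains is a partition function of monomer--dimer type, and we compare it with its mean field approximation by induction on $n$. The gain in one step is computed by a trace identity analogous to the theorem of Foster \cite{Fo} on effective resistances. For permanents, monomer--dimer partition functions were used to obtain lower bounds by Csikv\'ari \cite{Cs}.

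\section{Separable operators}

We denote the trace norm and the Hilbert--Schmidt norm by $\|\ \|_1$ and $\|\ \|_2$. Inequalities between Hermitian operators refer to the usual order. Set
\[
\varphi(s)=s-1-\log s\qquad(s>0).
\]
This function is convex and non-negative, and we have
\begin{equation}\label{phi}
\begin{gathered}
\varphi(st)=\varphi(s)+\varphi(t)+(s-1)(t-1),\\
\varphi(s)\ge(\sqrt s-1)^2,\qquad \varphi(1+x)\ge\frac{x^2}{2(1+|x|)}.
\end{gathered}
\end{equation}

A separable operator is always given together with a decomposition \eqref{sep}, and we call $n$ its size. For linear maps $g,h$ we decompose $(g\otimes h)\rho(g\otimes h)^*$ by normalizing the vectors $ga_i$, $hb_i$ and omitting the terms which vanish. For Hermitian matrices $U,V$ we set $\rho(U,V)=\tr\rho(U\otimes V)$ and
\[
T(V)=\sum_iw_i(b_i^*Vb_i)\,a_ia_i^*,\qquad T^*(U)=\sum_iw_i(a_i^*Ua_i)\,b_ib_i^* .
\]
Then $\rho(U,V)=\tr UT(V)=\tr T^*(U)V$, and the square of the Hilbert--Schmidt norm of the linear map $T$ is $\tr\rho^2$. Since $b_ib_i^*\le I$ and $(a_i^*\xi a_i)^2\le a_i^*\xi^2a_i$, we have
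\begin{equation}\label{basic}
\rho\le T(I)\otimes I,\qquad \sum_iw_i(a_i^*\xi a_i)^2\le\tr T(I)\xi^2\quad(\xi=\xi^*).
\end{equation}
The same holds with the two factors interchanged.

By a triple we mean $\tp=(X,Y,\rho)$, where $X,Y\ge0$ are $n\times n$ matrices and $\rho$ is separable. We define
\[
F(\tp)=\prod_i(1+w_i\partial_{x_i}\partial_{y_i})\,
\det\Big(X+\sum_ix_ia_ia_i^*\Big)\det\Big(Y+\sum_iy_ib_ib_i^*\Big)\Big|_{x=y=0}.
\]
The determinants are affine in each variable, so the product of operators can be replaced by $\exp(\sum_iw_i\partial_{x_i}\partial_{y_i})$. Hence $F(\tp)$ does not depend on the decomposition of $\rho$. By the Cauchy--Binet formula $F(0,0,\rho)=\QP(\rho)$. For $U,V>0$ we set
\[
\tp^{U,V}=\big(U^{1/2}XU^{1/2},\ V^{1/2}YV^{1/2},\ (U\otimes V)^{1/2}\rho\,(U\otimes V)^{1/2}\big).
\]
Then $F(\tp^{U,V})=\det U\det V\cdot F(\tp)$.

We say that $\tp$ is normalized if $X+T(I)=Y+T^*(I)=I$. In this case $w_i\le1$, $\rho\le I$ and $\tr\rho\le n$, and we set
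\[
G(\tp)=\log F(\tp)+\tr\rho .
\]
If $\rho$ is doubly stochastic, then $G(0,0,\rho)=n+\log\QP(\rho)$. For any triple we consider the function
\[
f_{\tp}(U,V)=\tr XU+\tr YV+\rho(U,V)-\log\det U-\log\det V-2n\qquad(U,V>0).
\]
The next lemma is a form of operator scaling (see \cite{G04}). The system \eqref{dyson} is a matrix Dyson equation (see Helton--Rashidi Far--Speicher \cite{HRS}).

\begin{lem}\label{scaling}
\begin{enumerate}
\item If $\tp$ is normalized, then
\[
f_{\tp}(U,V)+\tr\rho=\tr X\varphi(U)+\tr Y\varphi(V)+\tr\rho\,\varphi(U\otimes V).
\]
\item If $X,Y>0$, then $f_{\tp}$ has a unique minimizer $(U,V)$, and it is the only positive definite solution of
\begin{equation}\label{dyson}
U^{-1}=X+T(V),\qquad V^{-1}=Y+T^*(U).
\end{equation}
The triple $\tp^{U,V}$ is normalized, $\min f_{\tp}=-\rho(U,V)-\log\det UV$, and
$G(\tp^{U,V})=\log F(\tp)-\min f_{\tp}$.
\end{enumerate}
\end{lem}

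\begin{proof}
(i) Expand the right hand side, using $\log(U\otimes V)=\log U\otimes I+I\otimes\log V$ and $\tr X=\tr Y=n-\tr\rho$.

(ii) The sublevel sets of $f_{\tp}$ are compact, so a minimizer exists, and it satisfies \eqref{dyson}. The equations \eqref{dyson} say exactly that $\tp^{U,V}$ is normalized. We have
\[
f_{\tp}(U^{1/2}U'U^{1/2},V^{1/2}V'V^{1/2})=f_{\tp^{U,V}}(U',V')-\log\det UV .
\]
If $(U,V)$ solves \eqref{dyson}, then by (i) the function $f_{\tp^{U,V}}$ has the unique minimizer $(I,I)$, with value $-\rho(U,V)$. All the assertions follow.
\end{proof}

We call $\tp^{U,V}$ in (ii) the normalization of $\tp$.

\section{Stable polynomials}

A polynomial is called stable if it does not vanish when all its variables lie in the open upper half plane. We also regard $0$ as stable. We use the following known facts (see Lieb--Sokal \cite{LS} and Wagner \cite{Wa}). The polynomial $\det(X+\sum_iz_iA_i)$ is stable for $X=X^*$ and $A_i\ge0$. Stability is preserved by giving a real value to a variable, and by the operators $1-\beta\partial_{z_1}\partial_{z_2}$ $(\beta\ge0)$. If a real polynomial $c_0+c_1z_1+c_2z_2+c_3z_1z_2$ is stable, then $c_1c_2\ge c_0c_3$.

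Let $\tp=(X,Y,\rho)$ be normalized, and take numbers $0\le\beta_i\le w_i$. For $x_i,y_i>0$ we set
\begin{gather*}
\rho_\beta=\sum_i(w_i-\beta_i)\,a_ia_i^*\otimes b_ib_i^*,\\
\tp(x,y)=\Big(X+\sum_i\beta_ix_ia_ia_i^*,\ Y+\sum_i\beta_iy_ib_ib_i^*,\ \rho_\beta\Big).
\end{gather*}
The following lemma is the argument of \cite{AO}, applied to a part of the variables.

\begin{lem}\label{capacity}
\begin{enumerate}
\item We have $F(\tp)\ge e^{-\sum_i\beta_i}\inf_{x,y}F(\tp(x,y))\prod_i(x_iy_i)^{-\beta_i}$.
\item We have $G(\tp)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathcal S$ be the set of polynomials $p(x,y)$ with non-negative coefficients, affine in each variable, such that $p(x,-y)$ is stable. It contains the product of determinants in the definition of $F$, and it is preserved by the operations $p\mapsto(1+\beta\partial_{x_i}\partial_{y_i})p|_{x_i=y_i=0}$. Split each term of $\rho$ into two terms with weights $\beta_i$ and $w_i-\beta_i$, and first perform the operations belonging to the latter. We obtain
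\[
p(x,y)=F\Big(X+\sum_ix_ia_ia_i^*,\ Y+\sum_iy_ib_ib_i^*,\ \rho_\beta\Big)\in\mathcal S,
\]
and the remaining operations transform $p$ into $F(\tp)$.

If we give non-negative values to all variables of an element of $\mathcal S$ except one pair, we get $h(x,y)=c_0+c_1x+c_2y+c_3xy$ with $c_j\ge0$ and $c_1c_2\le c_0c_3$. By induction on the number of pairs it is sufficient to show
\[
c_0+\beta c_3\ge e^{-\beta}\inf_{x,y>0}h(\beta x,\beta y)(xy)^{-\beta}\qquad(0\le\beta\le1).
\]
This is clear for $\beta=0,1$. Let $0<\beta<1$. Increasing $c_0$ and $c_3$ by an arbitrarily small amount, and then increasing $c_1$ and $c_2$, we may assume that $c_1c_2=c_0c_3>0$. Then $h=(c_0+c_1x)(c_0+c_2y)/c_0$. Taking $x=c_0/((1-\beta)c_1)$ and $y=c_0/((1-\beta)c_2)$, we see that the infimum is at most $(c_0/(1-\beta)^2)^{1-\beta}c_3^\beta$. On the other hand $c_0+\beta c_3\ge(c_0/(1-\beta))^{1-\beta}c_3^\beta$ and $(1-\beta)^{1-\beta}\ge e^{-\beta}$.

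(ii) Take $\beta_i=w_i$. The function $\log\det(X+\sum_iw_ix_ia_ia_i^*)$ is convex in the variables $\log x_i$. At $x=(1,\dots,1)$ its value is $0$ and its gradient is $(w_i)$. Hence it is at least $\sum_iw_i\log x_i$. The same holds for the second determinant, and (i) gives $F(\tp)\ge e^{-\tr\rho}$.
\end{proof}

\begin{prop}\label{transfer}
For any $\varepsilon>0$ there exist $x_i,y_i>0$ with the following properties. Let $\tp'=\tp(x,y)^{U,V}=(X',Y',\rho')$ be the normalization of $\tp(x,y)$, where we assume that $X+\sum_i\beta_ia_ia_i^*$ and $Y+\sum_i\beta_ib_ib_i^*$ are positive definite. Set $u_i=a_i^*Ua_i$, $v_i=b_i^*Vb_i$ and
\[
E=\tr\rho_\beta\,\varphi(U\otimes V)+\sum_i\beta_i\big(\varphi(x_iu_i)+\varphi(y_iv_i)\big).
\]
\begin{enumerate}
\item $G(\tp)+\varepsilon\ge G(\tp')+E$.
\item $\|\rho'-\rho_\beta\|_2\le2\sqrt E$ and $\|\rho'-\rho_\beta\|_1\le2\sqrt{nE}$.
\end{enumerate}
\end{prop}

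\begin{proof}
(i) By Lemma \ref{capacity} we have $F(\tp)>0$, and we can choose $x,y$ so that
\[
G(\tp)+\varepsilon\ge\log F(\tp(x,y))+\tr\rho-\sum_i\beta_i(1+\log x_iy_i).
\]
By Lemma \ref{scaling} (ii) we have
\[
\log F(\tp(x,y))=G(\tp')+f_{\tp}(U,V)+\sum_i\beta_i(x_iu_i+y_iv_i-u_iv_i).
\]
By Lemma \ref{scaling} (i) and Jensen's inequality we have
\[
f_{\tp}(U,V)+\tr\rho\ge\tr\rho_\beta\,\varphi(U\otimes V)+\sum_i\beta_i(u_iv_i-1-\log u_iv_i).
\]
These three formulas give the assertion.

(ii) Set $R_0=\rho_\beta^{1/2}$ and $R=(U\otimes V)^{1/2}R_0$. By \eqref{phi} we have $\|R-R_0\|_2^2\le E$. Since $RR^*=\rho'$, both $R$ and $R_0$ have operator norm at most $1$ and Hilbert--Schmidt norm at most $\sqrt n$. It remains to write $\rho'-\rho_\beta=(R-R_0)R^*+R_0(R-R_0)^*$.
\end{proof}

\section{Operators of bounded degree}

For a separable operator $\sigma$ we set
\[
Z(\sigma)=F(I,I,\sigma),\qquad \mu(\sigma)=\min f_{(I,I,\sigma)},
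\]
and we call the minimizer $(U,V)$ the solution for $\sigma$. In size $0$ we understand $Z=1$ and $\mu=0$. By Lemmas \ref{scaling} and \ref{capacity} we have
\begin{equation}\label{Zmu}
\log Z(\sigma)\ge\mu(\sigma).
\end{equation}
For a triple with $X,Y>0$ we set $\sigma(X,Y,\rho)=(X\otimes Y)^{-1/2}\rho\,(X\otimes Y)^{-1/2}$. If this triple $\tp$ is normalized, then the solution for $\sigma(\tp)$ is $(X,Y)$, and
\begin{equation}\label{GZ}
G(\tp)=\log Z(\sigma(\tp))-\mu(\sigma(\tp)).
\end{equation}

We say that $\sigma$ has degree at most $D$ if its maps $T,T^*$ satisfy $T(I)\le DI$ and $T^*(I)\le DI$. In this case \eqref{dyson} shows that the solution satisfies
\begin{equation}\label{gap}
\gamma I\le U\le I,\qquad\gamma I\le V\le I,\qquad\text{where }\gamma=(1+D)^{-1}.
\end{equation}
Let $\mathcal C(D,\theta,L)$ be the class of separable operators $\sigma$ of degree at most $D$ such that $\tr\sigma^2\le L$ and
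\[
\|T(bb^*)\|_2\le\theta,\qquad\|T^*(aa^*)\|_2\le\theta
\]
for all unit vectors $a,b$. We allow $L=\infty$.

We write $\sigma'\prec\sigma$ if $\sigma'=(g\otimes h)\sigma_0(g\otimes h)^*$, where $\sigma_0$ is obtained from $\sigma$ by decreasing the weights, and $g,h:\mathbb{C}^n\to\mathbb{C}^{n'}$ $(n'\le n)$ have operator norm at most $1$. Then $0\le T'(V)\le gT(h^*Vh)g^*$ for $V\ge0$, and $0\le\sigma_0\le\sigma$. Since $\|\ \|_2$ is monotone on positive operators, each of the conditions defining $\mathcal C(D,\theta,L)$ passes from $\sigma$ to $\sigma'$.

If $X,Y>0$ in Proposition \ref{transfer}, then whatever $x$ and $y$ are, we have
\begin{equation}\label{mono}
\sigma(\tp')\prec\sigma(X,Y,\rho_\beta).
\end{equation}
Indeed $g=X'^{-1/2}U^{1/2}X^{1/2}$ satisfies $gg^*\le I$ because $U^{1/2}XU^{1/2}\le X'$, and similarly for the second factor.

\begin{prop}\label{regular}
Let $\tp=(X,Y,\rho)$ be normalized. Let $0<\delta<1$, $r=(1-\delta)/\delta$ and $\varepsilon>0$. Then there exist $E\ge0$ and a normalized triple $\tp'=(X',Y',\rho')$ with $X',Y'>0$ satisfying the following.
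\begin{enumerate}
\item $G(\tp)+\varepsilon\ge G(\tp')+E$.
\item $\sigma(\tp')$ has degree at most $16r(1+4r)$.
\item $\|\rho'-(1-\delta)\rho\|_2\le10\sqrt{E/\delta}$ and $\|\rho'-(1-\delta)\rho\|_1\le10\sqrt{nE/\delta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{transfer} with $\beta_i=\delta w_i$ and $\varepsilon/2$. We denote the resulting triple and number by $\tp_1=(X_1,Y_1,\rho_1)$ and $E_1$. The terms of $\rho_1$ have weights $w_i'=r\beta_iu_iv_i$ and vectors $a_i'=u_i^{-1/2}U^{1/2}a_i$, $b_i'=v_i^{-1/2}V^{1/2}b_i$. We have $X_1\ge\sum_i\beta_ix_iu_i\,a_i'a_i'^*$, and similarly for $Y_1$.

Let $J$ be the set of $i$ satisfying $u_iv_i\le2$, $x_iu_i\ge1/2$ and $y_iv_i\ge1/2$. Note that $s\le7\varphi(s)$ for $s\ge2$, and $\varphi(s)\ge1/6$ for $s\le1/2$. By Jensen's inequality $\sum_ir\beta_i\varphi(u_iv_i)\le\tr\rho_\beta\,\varphi(U\otimes V)$. Hence
\[
m:=\sum_{i\notin J}w_i'\le12(1+r)E_1=12E_1/\delta .
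\]
The matrix $A=\sum_{i\in J}w_i'a_i'a_i'^*$ satisfies $A\le4rX_1$. Set $\kappa=1+4r$, and let $\Pi$ be the spectral projection of $X_1$ for the eigenvalues less than $1/(2\kappa)$. Since $\tp_1$ is normalized, we have
\[
\tr\Pi\le\tr\Pi(X_1+A)+m\le\tfrac12\tr\Pi+m .
\]
Therefore
\[
\sum_{i\in J}w_i'\,a_i'^*\Pi X_1^{-1}a_i'=\tr\Pi X_1^{-1}A\le4r\tr\Pi\le2\kappa m .
\]
As $(I-\Pi)X_1^{-1}\le2\kappa I$, the indices $i\in J$ with $a_i'^*X_1^{-1}a_i'>4\kappa$ have total weight at most $m$. The same holds for those with $b_i'^*Y_1^{-1}b_i'>4\kappa$.

Remove from $\rho_1$ these two sets of terms and the terms with $i\notin J$. Let $\rho_2$ be the remaining operator, with maps $T_2,T_2^*$. Then $T_2(Y_1^{-1})\le4\kappa A\le16r\kappa X_1$, and likewise $T_2^*(X_1^{-1})\le16r\kappa Y_1$. This means that $\sigma(X_1,Y_1,\rho_2)$ has degree at most $16r\kappa$. Since $0\le\rho_1-\rho_2\le I$ and $\tr(\rho_1-\rho_2)\le\min(3m,n)$, we have
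\[
\|\rho_1-\rho_2\|_2\le6\sqrt{E_1/\delta},\qquad\|\rho_1-\rho_2\|_1\le6\sqrt{nE_1/\delta}.
\]
Now apply Proposition \ref{transfer} to $\tp_1$ with $\varepsilon/2$, taking $\beta_i=w_i'$ for the removed terms and $\beta_i=0$ for the others. We obtain $\tp'$ and a number $E_2$, and we set $E=E_1+E_2$. Then (i) is clear, (ii) follows from \eqref{mono}, and (iii) follows from the triangle inequality.
\end{proof}

\section{Contractions}

Let $\sigma=\sum_iw_i\,a_ia_i^*\otimes b_ib_i^*$ be an operator of size $n\ge1$ in $\mathcal C(D,\theta,L)$. Throughout this section we set $\gamma=(1+D)^{-1}$ and assume $\theta\le\gamma/6$. For a function $\Phi$ of $\sigma$ we write $\dot\Phi=\frac{d}{ds}\Phi(s\sigma)|_{s=1}$.

The contraction $\sigma/i$ is the compression of $\sigma$ to $a_i^\perp\otimes b_i^\perp$. It has size $n-1$, and $\sigma/i\prec\sigma$. By definition we have
\[
Z(\sigma)=\sum_S\Big(\prod_{j\in S}w_j\Big)\det(a_j^*a_l)_{j,l\in S}\,\det(b_j^*b_l)_{j,l\in S}.
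\]
For $i\in S$ the first Gram determinant is equal to that of the projections of the $a_j$ $(j\in S\setminus\{i\})$ to $a_i^\perp$, and similarly for the second. Hence
\begin{equation}\label{euler}
\dot Z=\sum_iw_iZ(\sigma/i).
\end{equation}
We shall see that $e^{\mu}$ satisfies this recurrence up to an error with a favourable sign.

Let $(U,V)$ be the solution for $\sigma$, and let $(U,V,\hr)$ be the normalization of $(I,I,\sigma)$. With $u_i=a_i^*Ua_i$ and $v_i=b_i^*Vb_i$, the terms of $\hr$ are given by
\[
\hw_i=w_iu_iv_i,\qquad\ha_i=u_i^{-1/2}U^{1/2}a_i,\qquad\hb_i=v_i^{-1/2}V^{1/2}b_i .
\]
We have $\hr\prec\sigma$, and the maps of $\hr$ satisfy $\hT(I)=I-U$ and $\hT^*(I)=I-V$. Set $\tau=\tr\hr^2$. Then $\sum_i\hw_i\le n$ and $\tau\le\min(n,L)$.

Consider the Euclidean space of pairs $z=(\xi,\zeta)$ of Hermitian matrices, with the norms $\|z\|^2=\|\xi\|_2^2+\|\zeta\|_2^2$ and $\|z\|_1=\|\xi\|_1+\|\zeta\|_1$. We define vectors and symmetric operators by
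\begin{gather*}
M(\xi,\zeta)=(\hT(\zeta),\hT^*(\xi)),\qquad e_i=(\ha_i\ha_i^*,\hb_i\hb_i^*),\qquad\ell_i=Me_i,\\
H=1+M,\qquad\Gamma z=\sum_i\hw_i\langle e_i,z\rangle e_i,\qquad N=H-\Gamma .
\end{gather*}
The spectrum of $M$ is symmetric about $0$, and $\tr M^2=2\tau$. We also have $\|\ell_i\|\le\sqrt2\,\theta\le\gamma/4$.

\begin{lem}\label{operators}
\begin{enumerate}
\item $H\ge N\ge\gamma$.
\item $\|H^{-1}z\|_1\le\gamma^{-1}\|z\|_1$.
\item $\sum_i\hw_i\|\ell_i\|^2\le2\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{basic} and \eqref{gap} we have
\[
0\le\langle z,\Gamma z\rangle=\sum_i\hw_i(\ha_i^*\xi\ha_i+\hb_i^*\zeta\hb_i)^2\le(1-\gamma)\|z\|^2+\langle z,Mz\rangle .
\]

(ii) The maps $\hT,\hT^*$ preserve positivity and multiply the trace of a positive matrix by at most $1-\gamma$. Hence $\|Mz\|_1\le(1-\gamma)\|z\|_1$.

(iii) The sum is $\tr M^2\Gamma\le\tr M^2H=\tr M^2$, since $\tr M^3=0$.
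\end{proof}

In particular $M$ has operator norm at most $1$. Write the solution for $s\sigma$ as $(U^{1/2}(I+\xi_s)U^{1/2},V^{1/2}(I+\zeta_s)V^{1/2})$. The equations \eqref{dyson} become
\[
(I+\xi_s)^{-1}=U+s\hT(I+\zeta_s),\qquad(I+\zeta_s)^{-1}=V+s\hT^*(I+\xi_s).
\]
Their linearization at $s=1$ is given by the invertible operator $H$. So the solution is smooth in $s$, and the derivative $\dot z$ of $(\xi_s,\zeta_s)$ at $s=1$ satisfies the first of the formulas
\begin{equation}\label{drift}
H\dot z=-\sum_i\hw_ie_i,\qquad\dot\mu=\sigma(U,V)=\sum_i\hw_i .
\end{equation}
The second holds because $(U,V)$ is a critical point.

We extend the solution $(U_i,V_i)$ for $\sigma/i$ by zero on $a_i$ and $b_i$, and write
\begin{equation}\label{child}
U_i=U^{1/2}(I-\ha_i\ha_i^*+\xi_i)U^{1/2},\qquad V_i=V^{1/2}(I-\hb_i\hb_i^*+\zeta_i)V^{1/2}.
\end{equation}
Then $\xi_i\ha_i=0$ and $\zeta_i\hb_i=0$. We set $z_i=(\xi_i,\zeta_i)$ and
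\[
\Delta_i=\mu(\sigma/i)-\mu(\sigma)-\log u_iv_i .
\]

\begin{lem}\label{onestep}
We have $\|z_i\|\le4\gamma^{-1}\|\ell_i\|\le1$ and
\[
\Delta_i\ge\hr(\ha_i\ha_i^*,\hb_i\hb_i^*)-\tfrac12\langle\ell_i,H^{-1}\ell_i\rangle-32\gamma^{-3}\|\ell_i\|^3 .
\]
\end{lem}

\begin{proof}
As in \eqref{child}, the positive definite operators on $a_i^\perp$ are parametrized by the Hermitian matrices $\xi$ with $\xi\ha_i=0$ and $I+\xi>0$. Set $W=I-\ha_i\ha_i^*+\xi$. The determinant of $U^{1/2}WU^{1/2}$ on $a_i^\perp$ is
\[
\lim_{t\to0}t^{-1}\det U\det(W+tU^{-1})=\det U\det(I+\xi)\,\ha_i^*U^{-1}\ha_i=u_i^{-1}\det U\det(I+\xi).
\]
Substitute this in the definition of $\mu(\sigma/i)$. Using $U+\hT(I)=V+\hT^*(I)=I$ and $\mu(\sigma)=-\tr\hr-\log\det UV$, we obtain
\[
\Delta_i=\hr(\ha_i\ha_i^*,\hb_i\hb_i^*)+\psi(z_i),
\]
where $z_i$ minimizes
\[
\psi(z)=\tr\varphi(I+\xi)+\tr\varphi(I+\zeta)+\hr(\xi,\zeta)-\langle\ell_i,z\rangle
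\]
under the constraints $\xi\ha_i=0$, $\zeta\hb_i=0$. In particular $\psi(z_i)\le\psi(0)=0$.

By \eqref{phi} and \eqref{gap} the sum of the first three terms of $\psi(z)$ is
\[
\tr U\varphi(I+\xi)+\tr V\varphi(I+\zeta)+\tr\hr\,\varphi\big((I+\xi)\otimes(I+\zeta)\big)\ge\frac{\gamma\|z\|^2}{2(1+\|z\|)} .
\]
Hence $\gamma\|z_i\|\le2(1+\|z_i\|)\|\ell_i\|$. Since $\|\ell_i\|\le\gamma/4$, the first assertion follows. Again by \eqref{phi} we have
\[
\psi(z)\ge\tfrac12\langle z,Hz\rangle-\langle\ell_i,z\rangle-\tfrac12\|z\|^3\ge-\tfrac12\langle\ell_i,H^{-1}\ell_i\rangle-\tfrac12\|z\|^3,
\]
which gives the second.
\end{proof}

We define
\[
k(\sigma)=\tr U+\tr V,\qquad q(\sigma)=\tr U^2+\tr V^2,
\]
and we write $k,q$ for their values at $\sigma$ and $k_i,q_i$ for their values at $\sigma/i$.

\begin{prop}\label{foster}
We have
\[
\sum_i\hw_i\Delta_i\ge\max\Big(\gamma\tau,\ \frac12-\frac qk\Big)-91\,\theta\gamma^{-3}\tau .
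\]
\end{prop}

\begin{proof}
We sum the inequalities of Lemma \ref{onestep} with the weights $\hw_i$. By Lemma \ref{operators} (iii) the cubic terms contribute at most $64\sqrt2\,\theta\gamma^{-3}\tau\le91\theta\gamma^{-3}\tau$. The other terms give
\[
\tau-\tfrac12\tr M^2H^{-1}\Gamma=\tfrac12\tr M^2H^{-1}N .
\]
Here $M^2H^{-1}\ge0$. Since the spectrum of $M$ is symmetric, we have
\[
\tr M^2H^{-1}=\tr M^2(1-M^2)^{-1}\ge2\tau .
\]
Together with $N\ge\gamma$ this gives the first bound.

Next set $z_0=(I,-I)$. Since $\langle e_i,z_0\rangle=0$ for all $i$, we have $Nz_0=Hz_0=(U,-V)$. Thus $\langle z_0,Nz_0\rangle=k$ and $\|Hz_0\|^2=q$. By the Schwarz inequality for $N$ we have $\langle z,Nz\rangle\ge\langle z,Hz_0\rangle^2/k$ for all $z$. Therefore
\[
\tr M^2H^{-1}N\ge\frac{\langle z_0,M^2Hz_0\rangle}{k}\ge\frac{k-2q}{k},
\]
because $M^2H=(1-H)^2H\ge H-2H^2$.
\end{proof}

\begin{lem}\label{moments}
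Assume $L<\infty$, and set $\omega=32\gamma^{-2}\sqrt{nL}$.
\begin{enumerate}
\item $|k_i-k|\le8\gamma^{-1}$ and $\sum_i\hw_i(k_i-k)\ge\dot k-\omega$.
\item $\sum_i\hw_i(q_i-q)\le\dot q+2q+4\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $d_i=z_i-e_i$ and $r_i=Hd_i+e_i=z_i+Md_i$. By Lemma \ref{onestep} we have $\|Md_i\|\le\|z_i\|+\|\ell_i\|\le5\gamma^{-1}\|\ell_i\|$. Let $P=I-\ha_i\ha_i^*$, and let $B$ be the first component of $Md_i$. The vanishing of the derivative of $\psi$ with respect to $\xi$ means $(P+\xi_i)(P+PBP)=P$. Hence the first component of $r_i$ is
\[
\xi_i+B=(I-P)B+PB(I-P)-\xi_iBP .
\]
Since $I-P$ has rank one and $\|\xi_i\|_2\le1$, its trace norm is at most $3\|B\|_2$. The second component is treated in the same way, and we obtain $\|r_i\|_1\le22\gamma^{-1}\|\ell_i\|\le6$. By Lemma \ref{operators} and \eqref{drift} it follows that
\begin{equation}\label{mart}
\|d_i\|_1\le8\gamma^{-1},\qquad
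\Big\|\sum_i\hw_id_i-\dot z\Big\|_1=\Big\|H^{-1}\sum_i\hw_ir_i\Big\|_1\le22\gamma^{-2}\sqrt{2n\tau}\le\omega .
\end{equation}

(i) We have $k_i-k=\langle(U,V),d_i\rangle$ and $\dot k=\langle(U,V),\dot z\rangle$. Since $0<U,V\le I$, the assertion follows from \eqref{mart}.

(ii) We have $\dot q=2\langle(U^2,V^2),\dot z\rangle$, and by \eqref{child}
\[
q_i-q\le2\langle(U^2,V^2),d_i\rangle+2(\ha_i^*U\ha_i)^2+2(\hb_i^*V\hb_i)^2+2\|z_i\|^2 .
\]
Sum with the weights $\hw_i$. The first term gives at most $\dot q+2\omega$ by \eqref{mart}. The next two give at most $2q$ by \eqref{basic}. The last gives at most $64\gamma^{-2}\tau\le2\omega$.
\end{proof}

\section{Induction on the size}

\begin{lem}\label{compare}
Assume $\theta\le\gamma/6$, and let $\mathcal C$ be the set of operators in $\mathcal C(D,\theta,L)$ of size at most $n_0$. Let $\Phi$ be a real function on $\mathcal C$ such that $\Phi(s\sigma)$ is smooth in $s\in[0,1]$ and $\Phi(0)\le0$ in each size. Suppose that
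\begin{equation}\label{sub}
\sum_i\hw_i\big(\Delta_i+\Phi(\sigma/i)-\Phi(\sigma)\big)\ge\dot\Phi
\end{equation}
for all $\sigma\in\mathcal C$ with $\Phi(\sigma)>0$. Then $\log Z\ge\mu+\Phi$ on $\mathcal C$.
\end{lem}

\begin{proof}
We use induction on the size, the case of size $0$ being trivial. For $\sigma_0\in\mathcal C$ set
\[
h(s)=Z(s\sigma_0)-\exp\big(\mu(s\sigma_0)+\Phi(s\sigma_0)\big)\qquad(0\le s\le1).
\]
Then $h(0)\ge0$. Assume $h(s)<0$, and set $\sigma=s\sigma_0$. By \eqref{Zmu} we have $\Phi(\sigma)>0$. By \eqref{euler}, \eqref{drift} and the inductive hypothesis we have
\[
sh'(s)\ge e^{\mu(\sigma)+\Phi(\sigma)}\Big(\sum_i\hw_i\big(e^{\Delta_i+\Phi(\sigma/i)-\Phi(\sigma)}-1\big)-\dot\Phi\Big).
\]
This is non-negative by \eqref{sub}. Thus $h'\ge0$ wherever $h<0$, and hence $h(1)\ge0$.
\end{proof}

We apply this lemma to two functions $\Phi$.

\begin{prop}\label{small}
If $\sigma$ has degree at most $1/200$, then $\log Z(\sigma)-\mu(\sigma)\ge\frac15\tr\sigma^2$.
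\end{prop}

\begin{proof}
Set $D=1/200$. Since $\|T(bb^*)\|_2\le\tr T(bb^*)\le D$, and similarly for $T^*$, the operators of degree at most $D$ form the class $\mathcal C(D,D,\infty)$. Take $\Phi(\sigma)=\frac15\tr\sigma^2$, so that $\dot\Phi=\frac25\tr\sigma^2$. By \eqref{gap} we have $\tau\ge\gamma^4\tr\sigma^2$. Hence Proposition \ref{foster} gives
\[
\sum_i\hw_i\Delta_i\ge(\gamma^5-91D\gamma)\tr\sigma^2\ge\tfrac12\tr\sigma^2 .
\]
For an orthogonal projection $\Pi$ we have $\tr\sigma^2-\tr(\Pi\sigma\Pi)^2\le2\tr\sigma^2(I-\Pi)$. Since $\hw_i\le w_i$, it follows that
\[
\sum_i\hw_i\big(\Phi(\sigma)-\Phi(\sigma/i)\big)\le\tfrac25\sum_iw_i\tr\sigma^2(a_ia_i^*\otimes I+I\otimes b_ib_i^*)\le\tfrac45D\tr\sigma^2 .
\]
Therefore \eqref{sub} holds.
\end{proof}

\begin{prop}\label{large}
Assume $1\le L<\infty$, $\theta\le\gamma^3/(1000L)$ and $n_0\ge10^4L\gamma^{-9}$. If $\sigma\in\mathcal C(D,\theta,L)$ has size $n_0$, then
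\[
\log Z(\sigma)-\mu(\sigma)\ge\frac1{20}\log\frac{k(\sigma)}{8q(\sigma)} .
\]
\end{prop}

\begin{proof}
For an operator of size $n$ with $1\le n\le n_0$ we set
\[
\Lambda=\log\frac{k\,n}{8q\,n_0},\qquad\Phi=\frac{\Lambda}{20},
\]
and we set $\Phi=0$ in size $0$. For the zero operator $k=q$, so $\Phi(0)\le0$.

Let us verify \eqref{sub}. Assume $\Lambda(\sigma)>0$. Then $q<k/8$, and Proposition \ref{foster} gives
\[
\sum_i\hw_i\Delta_i\ge\tfrac38-91\theta\gamma^{-3}L\ge\tfrac14 .
\]
By \eqref{gap} we have $k\ge2\gamma n$ and $q\ge\gamma k\ge2\gamma^2n$. In particular $\Lambda>0$ implies $n>8\gamma n_0\ge8\cdot10^4L\gamma^{-8}$. By Lemma \ref{moments} we have $|k_i-k|/k\le4/(\gamma^2n)\le1/2$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, $\log(1+x)\le x$ and $\sum_i\hw_i\le n$, we obtain
\begin{gather*}
\sum_i\hw_i\log\frac{k_i}{k}\ge\frac{\dot k-\omega}{k}-\frac{16}{\gamma^4n},\qquad
\sum_i\hw_i\log\frac{q_i}{q}\le\frac{\dot q+4\omega}{q}+2,\\
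\sum_i\hw_i\log\frac{n-1}{n}\ge-2 .
\end{gather*}
Since $\dot\Lambda=\dot k/k-\dot q/q$, it follows that
\[
\sum_i\hw_i\big(\Lambda(\sigma/i)-\Lambda(\sigma)\big)-\dot\Lambda\ge-4-\frac{80}{\gamma^4}\sqrt{\frac Ln}-\frac{16}{\gamma^4n}\ge-5 .
\]
Hence \eqref{sub} holds, and Lemma \ref{compare} gives the assertion.
\end{proof}

\section{Lower bounds for quantum permanents}

Theorem \ref{intro} is a consequence of the following more precise statement.

\begin{thm}\label{main}
There exist absolute constants $c_1,C_1>0$ with the following properties.
\begin{enumerate}
\item For any normalized triple $\tp=(X,Y,\rho)$ we have $G(\tp)\ge c_1\tr\rho^2$.
\item For any separable doubly stochastic $\rho$ of size $n$ we have
\[
n+\log\QP(\rho)\ge\frac{\log n}{2000}-C_1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Proposition \ref{regular} with $r=1/4000$, that is, $1-\delta=1/4001$. Then $\sigma(\tp')$ has degree at most $1/200$. Since $\rho'\prec\sigma(\tp')$, Proposition \ref{small} and \eqref{GZ} give $G(\tp')\ge\frac15\|\rho'\|_2^2$. By the Schwarz inequality we have
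\[
(1-\delta)^2\tr\rho^2\le\big(\|\rho'\|_2+10\sqrt{E/\delta}\big)^2\le\Big(5+\frac{100}{\delta}\Big)\Big(\frac15\|\rho'\|_2^2+E\Big)\le106\,(G(\tp)+\varepsilon).
\]
Here $\varepsilon>0$ is arbitrary, so we can take $c_1=(106\cdot4001^2)^{-1}$.

(ii) Set $\tp_0=(0,0,\rho)$. Since $G(\tp_0)\ge0$, we may assume that $n$ is larger than any given absolute constant. We may also assume that $G(\tp_0)\le\log n$. Set
\[
\delta=n^{-1/100},\qquad D=64\delta^{-2},\qquad\gamma=(1+D)^{-1},\qquad L=\gamma^{-5},\qquad\theta=\gamma^9 .
\]
Then $\gamma^{-1}$ has the order of $n^{1/50}$, and for large $n$ the assumptions of Proposition \ref{large} hold with $n_0=n$.

Apply Proposition \ref{regular} to $\tp_0$ with $\varepsilon=1$. We obtain a normalized triple $\tp_1=(X_1,Y_1,\rho_1)$ and $E_1\ge0$ such that $G(\tp_1)+E_1\le G(\tp_0)+1$, and such that $\sigma_1=\sigma(\tp_1)$ has degree at most $D$. By \eqref{gap} and (i) we have for large $n$
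\[
\tr\sigma_1^2\le\gamma^{-4}\tr\rho_1^2\le\gamma^{-4}c_1^{-1}(1+\log n)\le L .
\]

Let $w_i,a_i,b_i$ and $T$ now refer to $\sigma_1$. Apply \eqref{basic} to $\xi=T(\zeta)$ and sum over an orthonormal basis of Hermitian matrices $\zeta$. This gives $\sum_iw_i\|T^*(a_ia_i^*)\|_2^2\le DL$, and similarly $\sum_iw_i\|T(b_ib_i^*)\|_2^2\le DL$. Let $J$ be the set of $i$ for which both $\|T^*(a_ia_i^*)\|_2$ and $\|T(b_ib_i^*)\|_2$ are at most $\gamma^{19}$. Then
\[
\sum_{i\notin J}w_i\le2DL\gamma^{-38}\le2\gamma^{-44}.
\]
Let $\sigma_J$ be the sum of the terms of $\sigma_1$ with $i\in J$, with maps $T_J,T_J^*$. For any unit vector $b$ we have
\[
\|T_J(bb^*)\|_2^2=\sum_{i\in J}w_i\,|b_i^*b|^2\;b^*T_J^*(a_ia_i^*)b\le D\gamma^{19}\le\theta^2 .
\]
The same holds for $T_J^*$. Hence $\sigma_J\in\mathcal C(D,\theta,L)$.

Apply Proposition \ref{transfer} to $\tp_1$ with $\varepsilon=1$, taking $\beta_i=0$ for $i\in J$, and taking for $\beta_i$ the weight of the $i$-th term of $\rho_1$ for $i\notin J$. This weight is at most $w_i$ because $X_1,Y_1\le I$. We obtain a normalized triple $\tp_2=(X_2,Y_2,\rho_2)$ and $E_2\ge0$ such that
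\begin{equation}\label{chain}
G(\tp_2)+E_1+E_2\le G(\tp_0)+2\le\log n+2 .
\end{equation}
By \eqref{mono} the operator $\sigma_2=\sigma(\tp_2)$ belongs to $\mathcal C(D,\theta,L)$. Since $G(\tp_2)\ge0$, we have
\[
\|\rho_2-(1-\delta)\rho\|_1\le10\sqrt{nE_1/\delta}+2\gamma^{-44}+2\sqrt{nE_2}=O(n^{0.88})=o(\delta^2n),
\]
uniformly in $\rho$. The matrices $X_2-\delta I$ and $Y_2-\delta I$ are the two partial traces of $(1-\delta)\rho-\rho_2$, so their trace norms are also $o(\delta^2n)$. The solution for $\sigma_2$ is $(X_2,Y_2)$, and $X_2,Y_2\le I$. Therefore
\[
k(\sigma_2)=(2+o(1))\,\delta n,\qquad q(\sigma_2)=(2+o(1))\,\delta^2n .
\]
By \eqref{GZ} and Proposition \ref{large} we obtain for large $n$
\[
G(\tp_2)\ge\frac1{20}\log\frac1{9\delta}\ge\frac{\log n}{2000}-1 .
\]
The assertion follows from \eqref{chain}.
\end{proof}

Finally we deduce Theorem \ref{intro}. Let $\rho$ be separable and doubly stochastic, and set $G=n+\log\QP(\rho)$. Since $\tr\rho=n$, we have
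\[
\tr\rho^2\ge\frac{n^2}{\operatorname{rank}\rho}\ge1 .
\]
By Theorem \ref{main} (i) we have $G\ge c_1\tr\rho^2\ge c_1$. Hence (ii) gives $\log n\le2000\,(1+C_1/c_1)\,G$. It follows that $G\ge c\,(\tr\rho^2+\log n)$ for an absolute constant $c>0$. The remaining assertions follow from this and from $n!/n^n\le e\sqrt n\,e^{-n}$.

\end{document}
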